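\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\title{\bf Planefilling paperfolding curves: enumeration, perfectness, and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dekking characterized the self-avoiding planefilling paperfolding curves, and showed that there is at least one of order $m$ whenever $m>1$ is a sum of two squares. We parametrize all of these curves by the perfect matchings of explicit planar graphs, and count them with a product formula. For each endpoint, taken up to rotation, their number is asymptotic to $2^{1/4}\me^{Gm/\pi}$ for even $m$ and to $2^{-1/2}\me^{Gm/\pi}$ for odd $m$, where $G$ is Catalan's constant. All but a fraction $O(1/m)$ of them are perfect. Finally, we prove the existence theorem that was missing for the triangular lattice: every odd L\"oschian number $m>1$ is the order of a self-avoiding planefilling fold.
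\end{abstract}

\section{Introduction}

A creased strip of paper is a word in two letters. If the strip has $m\ge2$ equal parts, then its down and up creases form a string $S$ of $m-1$ letters $D$ and $U$, called an \emph{$m$-fold}. Opening the creases to right angles gives a path $P_S$ of $m$ unit steps in $\C$. It begins with the step from $0$ to $1$, turns left at each $D$ and right at each $U$, and ends in a Gaussian integer $z_S$.

Write $\Sb$ for $S$ read backwards with $D$ and $U$ exchanged. Repeated folding is described by Dekking's convolution
$$S*T=S\,b_1\,\Sb\,b_2\,S\,b_3\,\Sb\ldots,\qquad T=b_1b_2\ldots b_{t-1},$$
in which there are $t$ blocks $S$ or $\Sb$. The paths of $S$, $S*S$, $S*S*S,\dots$ extend each other to an infinite path $P_\infty$. The fold $S$ is \emph{self-avoiding} if $P_\infty$ traverses no segment twice. It is \emph{planefilling} if there are arbitrarily large discs in which $P_\infty$ traverses every segment of the grid. The classical example is $S=D$, which gives Heighway's dragon \cite{DK}. Exchanging $D$ and $U$ merely reflects the path; except in Section~\ref{sec:perfect} we allow both initial letters.

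Dekking \cite{Dek} gave a geometric test for these two properties. He showed that together they force $m=|z_S|^2$, and he constructed examples for every sum of two squares. Our main result, Theorem~\ref{th:count}, replaces this existence theorem by an exact count. For a Gaussian integer $z$ with $|z|>1$, let $N(z)$ be the number of self-avoiding planefilling folds with $z_S\in\{z,iz,-z,-iz\}$. We show that $N(z)^4$ is an explicit product over roots of unity, and we derive the asymptotics of $N(z)$ in Theorem~\ref{th:growth}. The same method shows that the exceptional case in Dekking's carrousel theorem is rare (Theorem~\ref{th:perfect}). For creases opened at $60^\circ$, Dekking found that his existence proof breaks down, and gave examples of the orders $3k^2$ with $k$ odd. Theorem~\ref{th:tri} supplies all odd orders that the lattice permits.

We close this section with some remarks on earlier work. Arndt and Handl \cite{AH} determined the planefilling folds with $m\le53$ by computer, following Arndt's search for a related class of curves \cite{Arndt}. The numbers of distinct outlines (`shapes') that they found form sequence A296148 in the OEIS. We count the folds themselves, and have no formula for the number of shapes. Verrill \cite{Ver} described the boundaries of the curves, and Oger \cite{Oger} studied the triangular curves obtained by repeated folding in three. We know of no previous formula or asymptotic estimate for $N(z)$.

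Several of our tools are borrowed. Trees of squares occur in \cite[Lemma 6]{Dek}, and Meyer \cite{Mey} builds invariant Peano curves on the sphere from spanning trees of tiles. The passage from trails to trees to matchings goes back to Temperley \cite{Tem} and Kauffman \cite{Kau}; for trails with two ends it is in G\"ug\"umc\"u and Kauffman \cite{GK}. Counting matchings by a determinant is due to Kasteleyn \cite{Kas}, and our use of the inverse matrix follows Kenyon \cite{Ken}.

\section{Exact folds}\label{sec:exact}

We first put the criteria of \cite[Theorems 1 and 2]{Dek} in a form that is suited to counting. Gaussian integers are called \emph{grid points}, the unit segments between them \emph{edges}, and the unit squares \emph{cells}. We identify a cell with its center. For $z\in\Z[i]$ put
$$\Lambda_z=(1+i)z\,\Z[i],\qquad \Gamma_z=\{x\mapsto i^kx+\lambda:\ k\in\Z,\ \lambda\in\Lambda_z\}.$$
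Every edge has exactly one end in $\Lambda_1$, so $\Gamma_1$ acts simply transitively on the edges. For $\gamma(x)=i^kx+\lambda$ in $\Gamma_1$ let $\gamma^z(x)=i^kx+z\lambda$.

Given a fold $S$ with $P=P_S$ and $z=z_S$, we attach to each edge $e=\gamma[0,1]$ the path $\theta(e)=\theta_S(e)=\gamma^zP$. It joins $zv$ to $zv'$, where $v,v'$ are the ends of $e$, and
\begin{equation}\label{eq:equiv}
\theta(\gamma e)=\gamma^z\theta(e)\quad\text{for all }\gamma\in\Gamma_1.
\end{equation}
Consecutive edges of a path $P_T$ differ by a quarter-turn about their common end $v$. Their $\theta$-images then differ by the same quarter-turn about $zv$. Hence $P_{S*T}$ is the concatenation of the paths $\theta_S(e)$ with $e$ running through $P_T$. It follows that $\theta_{S*T}=\theta_S\theta_T$ and that $\theta(P_\infty)=P_\infty$.

We call $S$ \emph{exact} if the paths $\theta(e)$ together traverse every edge exactly once. This says that the steps of $P$ represent each $\Gamma_z$-orbit of edges once, so it implies $m=|z|^2$. A convolution of exact folds is exact. For exact $S$, let $\Phi(e)$ be the edge whose $\theta$-image contains $e$.

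\begin{lemma}\label{lem:cells}
Let $S$ be exact. If $e$ and $e'$ are sides of a common cell, then so are the (possibly equal) edges $\Phi(e)$ and $\Phi(e')$.
\end{lemma}

\pf The four paths $\theta(e)$ that end in a point $zv$ are rotations of each other, and so they use up the four edges at that point. Every other grid point is passed twice, in two opposite corners. Rounding off the corners, we get a drawing of the grid graph without crossings, with the usual cyclic order of the edges at every vertex. So the boundary of each cell is drawn as a Jordan curve that has no path attached on one of its sides. Since the drawing is connected, this side is a component of the complement of the drawing. These components account for both sides of every path, so there are no others. Finally, the midpoints of $e$ and $e'$ lie on the boundary of the component that contains the center of their common cell.\qed

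\begin{proposition}\label{prop:exact}
A fold is self-avoiding and planefilling if and only if it is exact.
\end{proposition}

\pf Call a set of edges \emph{visible} if an element of $\Gamma_1$ moves it into $P_\infty$. Thus $S$ is planefilling if and only if all finite sets are visible. By (\ref{eq:equiv}), the $\theta$-image of a visible set is visible.

\emph{Part 1:} Let $S$ be self-avoiding and planefilling. Any two distinct edges $e,e'$ form a visible set, so $\theta(e)$ and $\theta(e')$ together traverse no edge twice. In particular $z\neq0$. Every edge therefore has a $\Gamma_z$-image in $P_\infty=\theta(P_\infty)$, and so it is traversed by some $\theta(e)$.

\emph{Part 2:} Let $S$ be exact. We may assume that $S$ starts with $D$ and, replacing $S$ by $S*S$, that $m\ge4$. Put $e_1=[0,1]$, $e_2=[1,1+i]$, $e_3=[1+i,i]$ and $e_4=[i,0]$. Since $|z|^2=m<m^2/2$, the path $P$ is not a staircase of steps east and north. Where it first leaves the staircase it runs east, north, west, or else north, east, south. In both cases these three edges are a $\Gamma_1$-image of $\{e_1,e_2,e_3\}$. Applying $x\mapsto1+i-x$ we see that $\{e_3,e_4,e_1\}$ is visible too. Hence so is $\theta(e_1)\cup\theta(e_4)=P\cup iP$, which contains $e_2$ and $e_4$. As $\Gamma_1$ is transitive on cells, any two sides of a cell form a visible set.

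Now let $W$ be a finite set of edges which is connected for the relation of being sides of a common cell. We show by induction on $|W|$ that $W$ is visible, the case $|W|=1$ being clear. If $|W|\ge2$, move $W$ so that two of its edges lie in $P_\infty$. Then some power $\Phi^n$ maps both of them to $[0,1]$. So $\Phi^n(W)$ is smaller than $W$, and by Lemma~\ref{lem:cells} it is connected. It is therefore visible, and so is $W\subset\theta^n(\Phi^n(W))$. Thus $S$ is planefilling. It is self-avoiding because all its convolution powers are exact.\qed

\section{Trees and matchings}\label{sec:trees}

Fix $z\in\Z[i]$ with $m=|z|^2>2$, and write
$$\Gamma=\Gamma_z,\qquad \Lambda=\Lambda_z,\qquad q=\tfrac12(1+i),\qquad p=qz.$$
The quotient $X=\C/\Gamma$ is a sphere. The points with nontrivial stabilizer form three orbits: those of $0$ and $z$, with stabilizers of order 4, and that of $p$, with stabilizers of order 2. The first two together make up $z\Z[i]$. The point $p$ is a grid point for even $m$ and a cell for odd $m$. We often use the same name for a point and its image in $X$.

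Grid points with trivial stabilizer will be called \emph{regular}. Modulo $\Lambda$ there are $2m$ grid points and $2m$ cells. Hence $X$ contains $n=\lfloor(m-1)/2\rfloor$ regular points and $n+1$ cells.

A grid point $v$ lies on two \emph{diagonals}, $[v-q,v+q]$ and $[v-iq,v+iq]$. A \emph{state} is a $\Gamma$-invariant choice of one diagonal at each grid point outside $z\Z[i]$. Given a state, we join the two edges on each side of each chosen diagonal by a rounded corner. In $X$ the only loose ends are at $0$ and $z$, one at each. So we obtain a simple arc from $0$ to $z$, and possibly some disjoint closed curves. The state is \emph{good} if there are no closed curves.

\begin{lemma}\label{lem:states}
The folds counted by $N(z)$ correspond bijectively to the good states.
\end{lemma}

\pf Such a fold is exact and has $\Gamma_{z_S}=\Gamma$. As in the proof of Lemma~\ref{lem:cells}, the corners of the paths $\gamma P_S$, $\gamma\in\Gamma$, define a state. This state is good, and it determines $P_S$.

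Conversely, lift the arc of a good state to the plane, starting along $[0,1]$. This gives the path $P$ of a fold, whose steps represent each $\Gamma$-orbit of edges once, and which ends in a point $z'\in z+\Lambda$. It remains to show that $z'/z$ is a unit. We have $z'\ne0$ and $\Gamma_{z'}\subset\Gamma$, and the rounded paths $\gamma P$, $\gamma\in\Gamma$, meet only in their endpoints. Those with $\gamma\in\Gamma_{z'}$ have their endpoints in $z'\Z[i]$, and their union $W$ is connected and doubly periodic. If $z'/z$ is not a unit, then $\lambda=z-z'\in\Lambda$ is not in $z'\Z[i]$, and so $W$ and $W+\lambda$ are disjoint. This is impossible, since a periodic path in $W$ must cross a periodic path in $W+\lambda$ with an independent period.\qed

\medskip

Join each regular point $v$ to the four cells $v+i^kq$, and let $B^+$ be the resulting bipartite graph in $X$; it may have multiple edges. Since $m>2$, no two non-regular grid points are adjacent. So the faces in the plane are the diamonds around the edges with two regular ends, and the blocks of four diamonds around the non-regular grid points. In $X$ all faces are thus discs bounded by 4 edges, except for two faces bounded by 2 edges, which contain $0$ and $z$. We take the face that contains $0$ as the outer face. The cell $q$ lies on its boundary. Let $B$ be $B^+$ with the vertex $q$ deleted, and let $M$ be the number of perfect matchings of $B$.

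\begin{lemma}\label{lem:match}
We have $N(z)=M$ for odd $m$, and $N(z)=2M$ for even $m$.
\end{lemma}

\pf This is the correspondence of \cite{Tem,Kau,GK} in our setting. For a given state, let $\cT$ be the graph in $X$ whose vertices are the $n+1$ cells, and whose edges are the $n$ diagonals chosen at regular points. The components of $\cT$ correspond to the regions into which the curves of the state divide $X$. The diagonal at $p$, for even $m$, plays no role in this, because its two ends are the same cell of $X$; its free choice accounts for the factor 2. An arc does not separate the sphere, and a closed curve does. Hence the state is good if and only if $\cT$ is connected, that is, a tree.

If $\cT$ is a tree, match each cell other than $q$ to the midpoint of the first diagonal on its path to $q$, along that diagonal. This is a perfect matching of $B$, and it determines $\cT$.

Conversely, given a perfect matching, choose the diagonals that contain its edges, and direct each of them away from the matched cell. We have to show that from every cell the arrows lead to $q$. If not, there is a directed cycle, consisting of $\ell$ diagonals, say. It avoids $q$ and the arc from $0$ to $z$. So $q$ is outside the cycle, and all faces of $B^+$ inside it have 4 edges. Suppose there are $g$ regular points and $c$ cells strictly inside. Each regular point on the cycle sends one edge inwards. So there are $4g+\ell$ edges inside, and consequently $2g+\ell$ faces. Euler's formula gives
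$$(g+c)-(4g+\ell)+(2g+\ell)=1,$$
that is, $c=g+1$. But the vertices inside are matched among themselves.\qed

\section{The number of planefilling folds}\label{sec:count}

\begin{theorem}\label{th:count}
Let $z=a+bi$ be a Gaussian integer with $|z|>1$. The number $N(z)$ of self-avoiding planefilling folds that end in $z$, $iz$, $-z$ or $-iz$ is given by
\begin{equation}\label{eq:main}
N(z)^4=\prod\Big(4-s-\frac1s-t-\frac1t\Big),
\end{equation}
where the product is over all pairs of roots of unity $(s,t)\neq(-1,-1)$ with
$$s^at^b=s^{-b}t^a=-1.$$
\end{theorem}

For $m=2$ both sides of (\ref{eq:main}) equal 16, so we keep the assumptions and the notation of Section~\ref{sec:trees}. The idea is to find a Kasteleyn matrix for $B$ which is the restriction of a translation invariant operator, in spite of the vertices that were removed. Define characters of $\Lambda$ and $\Gamma$ by
$$\varepsilon\big((1+i)zw\big)=(-1)^{|w|^2},\qquad \chi(x\mapsto i^kx+\lambda)=i^{-k}\varepsilon(\lambda).$$
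Then $\chi$ equals $i$ on the counterclockwise quarter-turn about $z$, and $1$ on the half-turn about $p$. Call a function \emph{antiperiodic} if $f(x+\lambda)=\varepsilon(\lambda)f(x)$ for $\lambda\in\Lambda$. Let $\cF$ be the space of antiperiodic functions on cells with $if(ix)=f(x)$, that is, of functions with $f(\gamma x)=\chi(\gamma)f(x)$. Let $\cG$ be the space of antiperiodic functions on grid points with $g(ix)=g(x)$. The discrete Cauchy--Riemann operator
$$(Kf)(v)=\sum_{k=0}^3 i^kf(v+i^kq)$$
intertwines $f(x)\mapsto if(ix)$ with $g(x)\mapsto g(ix)$. So it maps $\cF$ to $\cG$.

Choose representatives of the orbits of cells and grid points, among them $q$ and $0$. A function in $\cF$ can have arbitrary values at the $n+1$ representative cells, since $\chi$ is trivial on the stabilizer of $p$. A function in $\cG$ vanishes at $z$, and for even $m$ at $p$. Its values at $0$ and at the $n$ regular representatives are arbitrary. In these coordinates $K:\cF\to\cG$ is a square matrix $A$.

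\begin{lemma}\label{lem:det}
We have $|\det A|=4M$.
\end{lemma}

\pf Since $(Kf)(0)=4f(q)$, the row of $0$ has a single nonzero entry, a 4 in the column of $q$. The other rows form a weighted adjacency matrix of $B^+$. Here the edge from a representative $v$ to $v+i^kq=\gamma F$, with $F$ a representative, has weight $i^k\chi(\gamma)$. Thus $\pm\frac14\det A$ is a sum of terms of modulus 1, one for each perfect matching of $B$. We show that these terms are equal.

For a closed walk of length $2\ell$ in $B^+$, divide the product of the weights of the steps towards cells by the product of the weights of the other steps. If the walk lifts to $F_0,v_1,F_1,\dots,v_\ell,F_\ell=\gamma F_0$ in the plane, then this \emph{alternating product} equals
$$\chi(\gamma)\prod_{j=1}^{\ell}\frac{F_j-v_j}{F_{j-1}-v_j}.$$
When we walk counterclockwise around a face, each quotient is $-i$. So the alternating product is $(-i)^2=-1$ for the faces with 4 edges, and $i\cdot(-i)=1$ for the face containing $z$. It is thus $(-1)^{\ell+1}$ for every inner face. Multiplying over faces and using Euler's formula we obtain:
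\begin{equation}\label{eq:sign}
\parbox{.8\textwidth}{a cycle of length $2\ell$ with $r$ vertices of $B^+$ in its interior has alternating product $(-1)^{\ell+1+r}$.}
\end{equation}
Two perfect matchings of $B$ differ along disjoint cycles. For each of these $r$ is even, because $q$ is outside and the vertices inside are matched among themselves. So the alternating product cancels the sign $(-1)^{\ell+1}$ of the cyclic permutation.\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{th:count}: }
Give antiperiodic functions the norm $\|f\|^2=\frac14\sum_{x\bmod\Lambda}|f(x)|^2$. On $\cF$ and $\cG$ this assigns to each coordinate the inverse of the order of its stabilizer as a weight. The only weights different from 1 are $\frac14$ for the grid point $0$ and, for odd $m$, $\frac12$ for the cell $p$. If $\widetilde A$ is the matrix of $K:\cF\to\cG$ in orthonormal bases, then Lemmas~\ref{lem:match} and \ref{lem:det} give
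\begin{equation}\label{eq:norm}
|\det\widetilde A|^2=\begin{cases}4M^2=N(z)^2&\text{for even }m,\\ 8M^2=8N(z)^2&\text{for odd }m.\end{cases}
\end{equation}

For $\xi\in\C$ put $\me_\xi(x)=\exp(i\operatorname{Re}(\bar\xi x))$. Let $\Xi$ be a set of representatives modulo $2\pi\Z[i]$ of those $\xi$ for which $\me_\xi$ is antiperiodic. The $2m$ functions $\me_\xi$, $\xi\in\Xi$, form an orthogonal basis of the antiperiodic functions, both on the cells and on the grid points, and their norms are all equal. We have $K\me_\xi=\mu(\xi)\me_\xi$ with $\mu(\xi)=\sum_k i^k\me_\xi(i^kq)$, and
\begin{equation}\label{eq:symbol}
|\mu(\xi)|^2=4-s-\frac1s-t-\frac1t,\qquad s=\me_\xi(1+i),\quad t=\me_\xi(-1+i).
\end{equation}
The map $\xi\mapsto(s,t)$ is two-to-one from $\Xi$ onto the $m$ solutions of $s^at^b=s^{-b}t^a=-1$. Since $(1,1)$ is not a solution, $K$ is invertible on antiperiodic functions, and $K^{-1}$ maps $\cG$ onto $\cF$.

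Multiplication by $i$ acts on $\Xi$ and preserves $|\mu|$. Summing the $\me_\xi$ over its orbits we get an orthogonal basis of $\cG$. The operator $K^{-1}$ keeps these functions orthogonal and divides their norms by $|\mu(\xi)|$. Therefore $|\det\widetilde A|^2$ is the product of $|\mu(\xi)|^2$, with one $\xi$ from each orbit.

An orbit with fewer than four elements consists of points of $\pi\Z[i]$. The only one is $\{\pi,\pi i\}$, which occurs precisely for odd $m$. It corresponds to $(s,t)=(-1,-1)$, and its factor 8 cancels the 8 in (\ref{eq:norm}). Hence $N(z)^8$ is the product of $|\mu(\xi)|^2$ over all other $\xi\in\Xi$, which is the square of the product in (\ref{eq:main}).\qed

\medskip

All factors in (\ref{eq:main}) are positive, so the existence theorem \cite[Theorem 4]{Dek} is a consequence. The number of self-avoiding planefilling $m$-folds that start with $D$ is
\begin{equation}\label{eq:total}
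\frac18\sum_{|z|^2=m}N(z).
\end{equation}
For example, for $z=2\pm i$ there are four factors, all equal to 3. So there are three such 5-folds; they are $DDUU$, $DUDD$ and $DDUD$. Here are the first values.
\begin{center}
\begin{tabular}{c|ccccccc}
$z$&$1+i$&$2$&$2+i$&$2+2i$&$3$&$3+i$&$3+2i$\\
$N(z)$&2&4&3&12&10&22&31\\ \hline
$z$&$4$&$4+i$&$3+3i$&$4+2i$&$5$&$4+3i$\\
$N(z)$&128&101&224&404&1044&1029
\end{tabular}
\end{center}

\section{Growth}

The last two entries of the table both have $m=25$, and they are close to each other. The next theorem explains this. Let $G=\sum_{j\ge0}(-1)^j/(2j+1)^2$ be Catalan's constant, so that $\me^{G/\pi}=1.3385\ldots$.

\begin{theorem}\label{th:growth}
Uniformly in the Gaussian integers $z$ with $|z|^2=m$,
$$N(z)=c_m\,\me^{Gm/\pi}\big(1+O(1/m)\big),$$
where $c_m=2^{1/4}$ for even $m$, and $c_m=2^{-1/2}$ for odd $m$.
\end{theorem}

\pf Such expansions are classical for rectangular tori (see \cite{DD}); we give a direct argument that is uniform in $z$. On the torus $\C/2\pi\Z[i]$ put $\varphi(\alpha+i\beta)=\log(4-2\cos\alpha-2\cos\beta)$. For an integrable function $f$ on this torus let
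$$(\Sigma_zf)(y)=\sum_{x:\ \bar zx=y}f(x).$$
The Fourier coefficient of $\Sigma_zf$ at $w\in\Z[i]$ is $m\hat f(zw)$. Put $y_0=\pi(1+i)$. The pair $(\me^{i\alpha},\me^{i\beta})$ solves the equations of Theorem~\ref{th:count} exactly when $\bar z(\alpha+i\beta)=y_0$ on the torus. So $(\Sigma_z\varphi)(y_0)$ is the logarithm of $N(z)^4$ for even $m$, and of $8N(z)^4$ for odd $m$. We have to show that it equals $4Gm/\pi+\log2+O(1/m)$.

Let $\psi$ be the Green function of the torus, with $\hat\psi(0)=0$ and $\hat\psi(w)=-1/(\pi|w|^2)$ for $w\ne0$. It is even and smooth away from $0$, and $\psi(x)-\log|x|^2$ is smooth near $0$. Comparing Fourier coefficients gives $\Sigma_z\psi=\psi$ for every $z\neq0$. For $z=1+i$ this reads $\psi((1-i)x)=\psi(x)+\psi(x+y_0)$, and letting $x\to0$ we find $\psi(y_0)=\log2$. So $(\Sigma_z\psi)(y_0)=\log 2$.

The difference $h=\varphi-\psi$ is continuous. By Taylor's formula, the derivatives of order $j\ge0$ of $h-h(0)$ are $O(|x|^{2-j})$ near $0$. This implies $\hat h(w)=O(|w|^{-4})$: split $h-h(0)$ with a smooth cutoff at radius $1/|w|$, bound the inner part directly, and integrate the outer part by parts five times. Moreover $\hat h(0)=\hat\varphi(0)=4G/\pi$, by the well-known integral of \cite{Kas}. Hence
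$$(\Sigma_zh)(y_0)=m\sum_{w\in\Z[i]}(-1)^{|w|^2}\hat h(zw)=\frac{4Gm}{\pi}+O(1/m),$$
and adding the two parts completes the proof.\qed

\section{Almost all planefilling folds are perfect}\label{sec:perfect}

In this section folds start with $D$. A self-avoiding fold is \emph{perfect} if $P_\infty$, $iP_\infty$, $-P_\infty$ and $-iP_\infty$ together traverse every edge exactly once. The carrousel theorem \cite[Theorem 5]{Dek} states that a self-avoiding planefilling fold $S$ fails to be perfect if and only if $P_S$ traverses the edge from $(1+i)z_S-1-i$ to $(1+i)z_S-i$.

\begin{theorem}\label{th:perfect}
There is a constant $C$ such that, for every $m$, at most a fraction $C/m$ of the self-avoiding planefilling $m$-folds is not perfect.
\end{theorem}

We may assume that $m$ is large. Fix $z$ with $|z|^2=m$. Let $e$ be an edge that ends in $p$ (for even $m$) or is a side of $p$ (for odd $m$), and let $F,F'$ be the cells on its two sides. Then $1$ and $1+i$ are distinct regular points of $X$, and $q,F,F'$ are distinct cells of $X$. We take all five as representatives. Let $M'$ be the number of perfect matchings of the graph $B'$ obtained from $B$ by deleting $1$, $1+i$, $F$ and $F'$. We need two lemmas.

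\begin{lemma}\label{lem:inject}
Among the folds counted by $N(z)$, at most $N(z)M'/M$ start with $D$ and are not perfect.
\end{lemma}

\pf Let $S$ be such a fold, with tree $\cT$. The half-turn $\rho(x)=(1+i)z_S-x$ belongs to $\Gamma$, and by the carrousel theorem $P_S$ steps from $\rho(1+i)$ to $\rho(i)$. So the arc in $X$ passes $1+i$ a first time arriving from the south, and a second time leaving to the west. The first corner must then lead from south to east, and the second from north to west. In particular the diagonal chosen at $1+i$ ends in $q$.

Let $J$ be the Jordan curve formed by the part of the arc between the midpoints of these two rounded corners, together with the short segment through $1+i$ that joins them. The other two parts of the arc both leave $J$ on its southwest side. The other side $\Omega$ of $J$ therefore contains no point of the arc, and in particular neither $0$ nor $z$. Since $J$ lifts to a path from $1+i$ to $\rho(1+i)\ne1+i$, the disc $\Omega$ must contain a branch point of $\C\to X$. So it contains $p$.

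One can go from $p$ to the midpoint of $e$ without crossing $J$ or the arc. This midpoint is therefore on $J$, and $F$ and $F'$ lie on different sides of $J$. The tree $\cT$ meets $J$ only in $1+i$. Hence the path in $\cT$ from $F$ to $F'$ passes through $q$.

The corners of the cell $q$ lie in the orbits of $0$, $1$ and $1+i$, and both diagonals at $1$ have an end in the orbit of $q$. So $\cT$ has exactly two edges at $q$, namely the diagonals chosen at $1$ and $1+i$. Deleting $q$ leaves two trees, one containing $F$ and one containing $F'$. Using $F$ and $F'$ as their roots, we obtain a perfect matching of $B'$ as in Lemma~\ref{lem:match}. The diagonal at $1+i$ is known, and the diagonal at $1$ is fixed by the initial letter $D$. So this matching determines $S$, apart from the choice at $p$ for even $m$. Now apply Lemma~\ref{lem:match}.\qed

\begin{lemma}\label{lem:green}
For cells $x$ with $|x-p|\le3$ we have, uniformly in $z$,
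$$R(x):=\frac1{2m}\sum_{\xi\in\Xi}\frac{\me_\xi(x)}{\mu(\xi)}=O(1/|z|).$$
\end{lemma}

\pf The summand has period $2\pi\Z[i]$ in $\xi$. Those $\xi$ for which $\me_\xi=1$ on $\Lambda$ form a square lattice $\Lambda^*$ of mesh $\delta=\pi\sqrt2/|z|$, and $\Xi+2\pi\Z[i]$ consists of the centers of its squares. By (\ref{eq:symbol}), the zeros of $\mu$ form the sublattice $\pi(1+i)\Z[i]$ of $\Lambda^*$, and $|\mu(\xi)|$ is comparable to the distance $d(\xi)$ from $\xi$ to this sublattice. Note that $d(\xi)\ge\delta/\sqrt2$ on $\Xi$.

Let $\eta\in\Lambda^*$ be the vector of length $\delta$ in the direction of $p$. Then $\me_\eta(x)=-1+O(\delta)$, and shifting the summation variable gives
$$\big(1-\me_\eta(x)\big)^2R(x)=\frac1{2m}\sum_{\xi\in\Xi}\me_\xi(x)\Big(\frac1{\mu(\xi)}-\frac2{\mu(\xi-\eta)}+\frac1{\mu(\xi-2\eta)}\Big).$$
The second difference is $O(\delta^2d(\xi)^{-3})$. For $d(\xi)>4\delta$ this follows by differentiating $1/\mu$ twice, and otherwise each of its three terms is $O(1/\delta)$. Since $\sum|w|^{-3}$ converges over the nonzero points of a plane lattice, the sum is $O(1/\delta)=O(|z|)$.\qed

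\medskip

\noindent{\bf Proof of Theorem~\ref{th:perfect}: }
A cycle of $B'$ has neither $q$ nor its neighbors $1$ and $1+i$ in its interior. It encloses both or neither of $F$ and $F'$, since these lie on a common face of $B^+$. So the number $r$ in (\ref{eq:sign}) is again even for the cycles along which two perfect matchings of $B'$ differ. As in Lemma~\ref{lem:det}, deleting the rows $1,1+i$ and the columns $F,F'$ from $A$ leaves a determinant of modulus $4M'$. By Jacobi's identity for complementary minors,
$$\frac{M'}{M}=\big|(A^{-1})_{F,1}\,(A^{-1})_{F',1+i}-(A^{-1})_{F,1+i}\,(A^{-1})_{F',1}\big|.$$
The function $KR$ equals $\varepsilon$ on $\Lambda$ and vanishes at the other grid points. So $(A^{-1})_{x,v}=\sum_{k=0}^3R(x-i^kv)$ for regular $v$. Lemma~\ref{lem:green} now gives $M'/M=O(1/m)$. The theorem follows from Lemma~\ref{lem:inject} and (\ref{eq:total}) by summing over $z$.\qed

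\medskip

We have not proved a matching lower bound for the non-perfect fraction.

\section{The triangular lattice}

We now open the creases at $60^\circ$, so that $P_S$ turns over $120^\circ$ after each step. The grid points are the Eisenstein integers $\E=\Z[\zeta]$, where $\zeta=\me^{\pi i/3}$, and the cells are triangles. The norms $|z|^2$ of Eisenstein integers are the \emph{L\"oschian numbers}. A fold is \emph{symmetric} if $S=\Sb$, which forces $m$ to be odd. The first example is the terdragon $DU$, which is self-avoiding and planefilling \cite{DK}.

For symmetric folds Section~\ref{sec:exact} carries over, with
$$\Gamma_z=\{x\mapsto\zeta^kx+\lambda:\ k\in\Z,\ \lambda\in z\E\}$$
and with rotations over $60^\circ$ in place of quarter-turns. The edge $[0,1]$ is now reversed by $x\mapsto1-x$, but $P_S$ is reversed by $x\mapsto z_S-x$, so $\theta(e)$ is still well defined up to direction. In Lemma~\ref{lem:cells} six paths end in each point of $z\E$, and the other grid points are passed in three corners. Part 2 of Proposition~\ref{prop:exact} becomes shorter, since $\Gamma_1$ moves any two sides of a cell onto the first two steps of $P_S$. So a symmetric fold is self-avoiding and planefilling if and only if it is exact, and then $m=|z_S|^2$.

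\begin{theorem}\label{th:tri}
Let $m>1$. There exists a symmetric self-avoiding planefilling $m$-fold on the triangular lattice if and only if $m$ is an odd L\"oschian number.
\end{theorem}

\pf We have just seen that the condition is necessary. Convolution preserves symmetry and exactness, and a L\"oschian multiple of 3 remains L\"oschian after division by 3. Thanks to the terdragon we may thus assume that $m=|z|^2>1$ is prime to 6.

\emph{Part 1: switches.} Since $z$ is prime to 6, the grid points outside $z\E$ have trivial stabilizer in $\Gamma_z$. The point $z/2$ is the midpoint of an edge, and the images of this edge are the only edges that are reversed by an element of $\Gamma_z$. The quotient $Y$ of the grid is therefore a finite graph with two vertices of degree 1, namely $0$ and the image $\star$ of $z/2$, and with all other vertices of degree 6.

To \emph{set} a vertex of degree 6 is to choose one of the two ways of joining its six edge-ends in three adjacent pairs. Vertices that have not been set are \emph{free}; this always includes $0$ and $\star$. We will set all vertices of degree 6, one at a time, without creating a closed loop. The basic step is the following.

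\begin{quote}
$(*)$ Suppose that three of the ends at a free vertex $v$ lie on a closed loop in neither setting of $v$. Then $v$ can be set without creating a closed loop.
\end{quote}
Indeed, a new loop would have to use two of the other three ends, and these two would already be connected to each other by a trail. There is at most one such pair, and the two settings have no pair in common. Note that an end satisfies the hypothesis of $(*)$ if its trail leads to a free vertex other than $v$.

Let $H_k$ be the hexagon of grid points at graph distance at most $k$ from $0$, and let $U_k$ be its image in $Y$. For large $k$ it contains all vertices except $\star$. Suppose that $k\ge1$ and that exactly the vertices of $U_k\cup\{\star\}$ are free. It suffices to show that we can set those of $U_k\setminus U_{k-1}$.

For $k=1$ this concerns only the vertex $1$. One of its ends leads to $0$, and the two ends next to it belong to one edge, the image of $[1,\zeta]$. In either setting these three ends lie on the trail from $0$, so $(*)$ applies.

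For $k\ge2$ the vertices to be set are among the images of the points
$$r_j=k+j\zeta^2,\qquad 0\le j\le k,$$
on one side of $H_k$. In $Y$ we have $r_k=r_0$, and there may be other coincidences. Each $r_j$ with $0<j<k$ has edges to $r_{j-1}$ and $r_{j+1}$, and two further edges to $H_{k-1}$. The vertex $r_0$ has an edge to $H_{k-1}$, which lies between an edge to $r_1$ and an edge to $r_{k-1}$.

\emph{Part 2: working towards an anchor.} Call $r_t$, with $1\le t\le k$, an \emph{anchor} if it lies in $U_{k-1}$, or if it has two edges to $U_{k-1}$ and is the free vertex at which the trail from $\star$ ends. Given an anchor, run through the list
$$r_0,\,r_1,\dots,r_{t-1},\quad r_{k-1},\,r_{k-2},\dots,r_{t+1},\quad r_t,$$
where the middle block is empty if $t\ge k-1$. Set each vertex that is not in $U_{k-1}$ when its last occurrence in the list is reached. At that moment all later entries are free and different from it. So $(*)$ applies to $r_0$ by its three edges just mentioned. It applies to the other $r_j$ with $j\ne t$ by their two edges to $H_{k-1}$ and their edge to a later entry. It applies to $r_t$ by the definition of an anchor. This procedure also works if $t<k$ and $r_0$ has been set beforehand, provided that $r_0$ differs from $r_1,\dots,r_{k-1}$ in $Y$.

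\emph{Part 3: finding an anchor.} We may suppose that no $r_j$ lies in $U_{k-1}$. Then the hexagons $H_{k-1}+\lambda$, $\lambda\in z\E$, are pairwise disjoint and non-adjacent, since a translate that meets or touches $H_{k-1}$ contains a point of $H_k\setminus H_{k-1}$. The half-turn $x\mapsto z-x$ maps none of these hexagons to itself, and it exchanges the ends of the edge through $z/2$. So these ends lie in none of them, and $\star$ is not adjacent to $U_{k-1}$. All neighbors of $U_{k-1}$ are thus in $U_k$, and so they are free. Hence the trail from $\star$ ends in a vertex of $U_k\setminus U_{k-1}$.

If this vertex has two edges to $U_{k-1}$, then it is an anchor. If not, it is $r_0$, it has only one such edge, and it differs from $r_1,\dots,r_{k-1}$. In this case we set $r_0$ at once, using $(*)$. Its edge to $U_{k-1}$ gets joined to an edge that comes directly from one of the free vertices $r_1$ and $r_{k-1}$. So the prolonged trail from $\star$ still cannot reach $U_{k-1}$. It ends in some $r_t$ with $0<t<k$, and this is an anchor.

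\emph{Part 4: back to the plane.} When all vertices have been set, $Y$ has become a single trail from $0$ to $\star$. Its lift starting along $[0,1]$ turns over $120^\circ$ at each grid point, and ends in the midpoint $z'/2$ of an edge, where $0\ne z'\in z\E$. Together with its image under $x\mapsto z'-x$ it forms the path $P_S$ of a symmetric fold $S$. The distinct $\Gamma_z$-images of $P_S$ traverse every edge exactly once. Let $W$ be the union of the rounded $\Gamma_{z'}$-images. If $z$ were not in $z'\E$, then $W$ and $W+z$ would be disjoint, connected and doubly periodic, which is impossible as in Lemma~\ref{lem:states}. So $\Gamma_{z'}=\Gamma_z$, and $S$ is an exact $m$-fold.\qed

\medskip

Dekking \cite[Section 11]{Dek} explains why the order has to be L\"oschian and odd also for folds that are not symmetric. Combined with his argument, which we have not used above, Theorem~\ref{th:tri} determines all orders that occur on the triangular lattice. They are $3,7,9,13,19,21,25,27,31,\dots$.

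\end{document}
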